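\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Critical Gaussian chaos:\\ the derivative normalisation for rough kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that critical Gaussian multiplicative chaos exists, in both the derivative and the Seneta--Heyde normalisation, for every covariance kernel $-\log|x-y|+g(x,y)$ with $g$ measurable and locally bounded. The limit is the same for all mollifiers of finite logarithmic energy, and for a much wider class of approximations. This settles a conjecture of Powell; the previous general theory required $g\in H^s_{\rm loc}$ with $s>d$. More generally, $|g|$ may grow like $\omega(\log(1/|x-y|))$ for any non-decreasing $\omega$ with $\int^\infty\omega(r)r^{-3/2}\,\dd r<\infty$, and this growth condition is sharp.
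\end{abstract}

\section{Introduction}

Gaussian multiplicative chaos, introduced by Kahane \cite{Kah}, gives a meaning to the exponential of a centred Gaussian field $h$ on an open set $U\subset\R^d$ with covariance
\begin{equation}\label{eq:K}
K(x,y)=\ell(x,y)+g(x,y),\qquad \ell(x,y):=\log_+\frac1{|x-y|}.
\end{equation}
One replaces $h$ by a function-valued approximation and passes to the limit. Below the critical parameter
\[\gamma:=\sqrt{2d}\]
the regularity of $g$ plays no role. By a theorem of Shamov \cite{Sha} it is enough that $g$ be bounded, and the limit does not depend on the approximation (see also \cite{RV,Ber}). At the critical parameter, one associates with a function-valued Gaussian field $X$ the measures
\[M[X](\dd x):=e^{\gamma X(x)-\frac{\gamma^2}2\var X(x)}\,\dd x,\qquad D[X](\dd x):=\big(\gamma\var X(x)-X(x)\big)\,M[X](\dd x).\]
If $X$ approximates $h$ at scale $e^{-t}$, then $D[X]$ (the derivative normalisation) and $\sqrt{\pi t/2}\,M[X]$ (the Seneta--Heyde normalisation) should have a common non-trivial limit.

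Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV1,DRSV2} proved this for martingale approximations of $\star$-scale invariant fields and of the planar free field. For convolution approximations of these fields, the Seneta--Heyde normalisation was treated in \cite{JS,HRV} and the derivative normalisation by Powell \cite{Pow}, who conjectured that her theorem holds whenever $g$ is $C^1$. Junnila, Saksman and Webb \cite{JSW} reached all kernels with $g\in H^s_{\rm loc}(U\times U)$ for some $s>d$, by splitting $h$ locally into an almost $\star$-scale invariant field and a H\"older continuous one. This class does not contain $C^1$ in any dimension. It is the setting of the review \cite{PowRev} and of Lacoin's shorter proofs \cite{Lac1}, and recent work \cite{Wong,CCFG} still relies on such regularity. Outside it, Lacoin \cite{Lac2} considered a family of explicit stationary kernels with unbounded $g$, to which we return below.

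The aim of this paper is to remove all regularity assumptions on $g$. We say that a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ \emph{passes the test} if
\[\|\omega\|:=\int_1^\infty\omega(r)\,r^{-3/2}\,\dd r<\infty .\]
This is the Dvoretzky--Erd\H{o}s test \cite{DE} for the 3d Bessel process. Our only hypothesis on the covariance is the following.
\begin{itemize}
\item[(H)] The function $g$ is Borel, and for each compact $\cC\subset U$ there is an $\omega$ passing the test such that $|g(x,y)|\le\omega(\ell(x,y))$ for all distinct $x,y\in\cC$.
\end{itemize}
Every locally bounded Borel $g$ satisfies (H), and so does every Borel $g$ with $|g|\le C\sqrt{1+\ell}/\log^2(2+\ell)$.

By a \emph{mollifier} we mean a compactly supported probability measure $\theta$ on $\R^d$ with $\iint\ell\,\dd\theta\,\dd\theta<\infty$. We set $h_\eps(x):=(h,\theta_{\eps,x})$, where $\theta_{\eps,x}$ is the image of $\theta$ under $u\mapsto x+\eps u$. The energy condition is exactly what is needed for $h_\eps(x)$ to have finite variance. We always assume that $h_\eps$ has a jointly measurable version. Under (H) this is automatic if $\theta$ has a density, or if $g$ is continuous off the diagonal (Lemma \ref{lem:moll}).

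\begin{theorem}\label{thm:main}
Assume \emph{(H)}. There is a random Radon measure $\mu'$ on $U$, measurable with respect to $h$, such that for every mollifier $\theta$ and every bounded Borel function $f$ with compact support in $U$,
\[D[h_\eps](f)\to\mu'(f)\qquad\text{and}\qquad\sqrt{\tfrac\pi2\log(1/\eps)}\;M[h_\eps](f)\to\mu'(f)\]
as $\eps\to0$, in probability and in $L^\alpha$ for all $\alpha\in(0,1)$. Almost surely $\mu'$ has no atoms. For each Borel set $E\subset U$ of positive Lebesgue measure, $\mu'(E)>0$ almost surely.
\end{theorem}

In particular the conjecture of \cite{Pow} holds. Where the earlier results on convolution approximations apply, their limit is of course $\mu'$. We deduce Theorem \ref{thm:main} from a critical analogue of Shamov's theorem, in which the approximations need no continuity, convolution or martingale structure.

\begin{theorem}\label{thm:general}
Assume \emph{(H)}. Let $t_n\to\infty$, and let $h_n$ be measurable centred Gaussian fields with covariances $K_n$, defined on the same probability space as $h$. Suppose that for every compact $\cC\subset U$:
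\begin{enumerate}[\upshape({A}1)]
\item there is an $\omega$ passing the test with $|K_n-\ell\wedge t_n|\le\omega(\ell\wedge t_n)$ on $\cC^2$ for all large $n$;
\item $K_n\to K$ in $L^1(\cC^2)$;
\item $\int\rho\,h_n\to(h,\rho)$ in probability for every smooth $\rho$ supported in $\cC$.
\end{enumerate}
Then $D[h_n]$ and $\sqrt{\pi t_n/2}\,M[h_n]$ converge, in the sense of Theorem \ref{thm:main}, to the same measure $\mu'$.
\end{theorem}

The growth condition in (H) cannot be weakened.

\begin{theorem}\label{thm:sharp}
Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing and fail the test.
\begin{enumerate}[\upshape(1)]
\item Suppose that on each compact set $\omega(\ell)-C\le g\le C(1+\ell)$ for some $C$. Then for every mollifier and every compact $\cC\subset U$, both $|D[h_\eps]|(\cC)$ and $\sqrt{\log(1/\eps)}M[h_\eps](\cC)$ tend to $0$ in probability.
\item There is a stationary kernel on $\R^d$, continuous off the diagonal and with $|g|\le\omega(\ell)+C$, for which the conclusion of \emph{(1)} holds.
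\end{enumerate}
\end{theorem}

The threshold itself was identified by Lacoin \cite{Lac2}. He states the corresponding dichotomy, with a sketch of proof, for the kernels $\int_0^\infty(1+a(r))\kappa(e^r(x-y))\,\dd r$, where $\kappa$ is smooth and $a$ decreases to $0$. The point of Theorems \ref{thm:main} and \ref{thm:sharp} is that the same threshold applies to arbitrary kernels, through pointwise bounds alone.

Our proof compares covariances and never decomposes $h$. Kahane's interpolation formula expresses the effect of changing $K$ through the two-point function $\E[\mu(\dd x)\mu(\dd y)e^{-\mu(f)}]$ of an approximate chaos $\mu$. Comparing limits by Kahane's method, and identifying them by Cameron--Martin shifts, are ideas from \cite{Kah,RV,Sha}. At criticality, Junnila and Saksman \cite{JS} showed that two approximations have the same limit in law if one converges to a non-atomic measure and their covariances differ by a bounded amount that vanishes uniformly off the diagonal. We need instead an estimate on the two-point function that is uniform over all the kernels considered. The main new observation is that Pr\'ekopa's theorem on log-concavity reduces this estimate to a \emph{lower} bound on a one-point function. Such a bound is monotone in the covariance, and so can be proved for a cascade.

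\bigbreak
\noindent\textbf{Outline} Section \ref{sec:prelim} collects the facts that we need about mollifiers, Gaussian fields and Brownian motion, together with the one earlier result on critical chaos that we use. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:proof}: the uniform estimates are in Sections \ref{sec:cascade} and \ref{sec:uniform}, and the convergence is in Section \ref{sec:conv}. Section \ref{sec:sharp} contains the proof of Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log-correlated fields and the integral test}

As in \cite{Ber,Pow}, the field $h$ is a centred Gaussian process $(h,\rho)$, indexed by the compactly supported signed measures on $U$ with $\iint\ell\,\dd|\rho|\,\dd|\rho|<\infty$, with $\cov((h,\rho),(h,\rho'))=\iint K\,\dd\rho\,\dd\rho'$. Theorem \ref{thm:general} only involves smooth $\rho$.

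For $A\ge1$, let $\Omega_A$ be the set of continuous, concave, non-decreasing $\omega:[0,\infty)\to[0,\infty)$ with $\|\omega\|\le A$. Any $\omega$ that passes the test is dominated by an element of some $\Omega_A$, namely by
\[r\mapsto\omega(1)+\sum_{j\ge0}\omega(2^{j+1})\min(1,2^{-j}r),\]
because $\min(1,2^{-j}r)$ has norm at most $4\cdot2^{-j/2}$. So we take $\omega$ concave in (H) and (A1). Each $\omega\in\Omega_A$ is subadditive, has $\omega(r)/r$ non-increasing, and satisfies
\begin{equation}\label{eq:omega}
\omega(r)\le A\sqrt{r\vee1}\le r/2+C .
\end{equation}
Unless stated otherwise, $c,C>0$ depend only on $d$, on $A$ and on the function $\kappa$ fixed in Section \ref{sec:star}. Since our estimates are proved for every $A$, we freely apply them with a larger value of $A$.

\subsection{Convolution with mollifiers}

\begin{lemma}\label{lem:moll}
Assume \emph{(H)}, and let $\theta$ be a mollifier. For any $\eps_n\to0$, the fields $h_{\eps_n}$ satisfy \emph{(A1)--(A3)} with $t_n=\log(1/\eps_n)$. If $\theta$ has a density, or if $g$ is continuous off the diagonal, then $h_\eps$ has a measurable version.
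\end{lemma}

\begin{proof}
Let $V(z):=-\iint\log|z+u-v|\,\theta(\dd u)\theta(\dd v)$. We have $-\log|z|=\frac12\int_0^\infty(e^{-a|z|^2}-e^{-a})\,\dd a/a$. By positive definiteness, $\iint e^{-a|z+u-v|^2}\theta(\dd u)\theta(\dd v)$ is largest at $z=0$. Hence $V\le V(0)<\infty$, and $V$ is continuous by dominated convergence. As $\theta$ has compact support, $V(z)=-\log(1\vee|z|)+O(1)$. So on compact sets, with $t=\log(1/\eps)$,
\begin{equation}\label{eq:moll}
\iint\ell\,\dd\theta_{\eps,x}\,\dd\theta_{\eps,y}=\ell(x,y)\wedge t+O(1).
\end{equation}
By Jensen's inequality, $\iint|g|\,\dd\theta_{\eps,x}\dd\theta_{\eps,y}\le\omega(\ell(x,y)\wedge t)+O(1)$. This gives (A1). Property (A2) follows from the continuity of translations in $L^1$. For (A3), note that $\int\rho\,h_\eps=(h,\rho*\theta_{\eps,0})$ and that $\rho*\theta_{\eps,0}\to\rho$ uniformly.

For the last claim it suffices that $h_\eps$ has a continuous covariance. The contribution of $\ell$ is continuous because $V$ is. By \eqref{eq:omega} and \eqref{eq:moll}, $g$ is bounded in $L^2(\theta_{\eps,x}\otimes\theta_{\eps,y})$, locally uniformly in $(x,y)$, so by truncation we may take $g$ bounded. If $\theta$ has a density, we use the continuity of translations in $L^1$. If $g$ is continuous off the diagonal, we use dominated convergence and the fact that $\theta$ has no atoms.
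\end{proof}

\subsection{Gaussian tools}

\begin{lemma}\label{lem:gauss}
Let $X,X^0,X^1$ be measurable centred Gaussian fields on a finite measure space, with bounded covariances $K,K^0,K^1$. Write $M=M[X]$. Let $F\ge0$ and $\varphi$ be bounded measurable functions.
\begin{enumerate}[\upshape(1)]
\item \emph{(Cameron--Martin)} Let $\xi$ be centred and jointly Gaussian with $X$. Weighting the law of $X$ by $e^{\xi-\var\xi/2}$ amounts to multiplying $M$ by $e^{\gamma\cov(\xi,X(\cdot))}$.
\item \emph{(Kahane)} Take $X^0,X^1$ independent, and let $M^u=M[\sqrt{1-u}X^0+\sqrt uX^1]$. Then
\[\E e^{-M^1(F)}-\E e^{-M^0(F)}=\frac{\gamma^2}2\int_0^1\dd u\iint(K^1-K^0)(p,q)F(p)F(q)\,\E\big[M^u(\dd p)M^u(\dd q)e^{-M^u(F)}\big].\]
So if $K^0\le K^1$, then $\E e^{-M^0(F)}\le\E e^{-M^1(F)}$, and $\E[M^1(F)^\alpha]\le\E[M^0(F)^\alpha]$ for $\alpha\in(0,1)$.
\item \emph{(Pr\'ekopa)} The function $a\mapsto\log\E e^{-M(Fe^{a\varphi})}$ is concave. Consequently
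\begin{equation}\label{eq:prekopa}
\E\big[M(F\varphi)e^{-M(F)}\big]\le\E e^{-M(F)}\cdot\log\frac{\E e^{-M(F)}}{\E e^{-M(Fe^\varphi)}}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the space is finite. Then (1) is classical, and the formula in (2) is Gaussian integration by parts \cite{Kah}. For (3), write $X=Lz$ with $L$ a matrix and $z$ a standard Gaussian vector. Then $M(Fe^{a\varphi})+|z|^2/2$ is jointly convex in $(a,z)$, and marginals of log-concave functions are log-concave \cite{Pre}.

In general, replace the base measure by the suitably normalised empirical measure of $N$ points sampled independently from it. As $N\to\infty$, all the integrals converge by the law of large numbers, and their moments stay bounded. So these statements pass to the limit.

The moment inequality in (2) follows from $x^\alpha=c_\alpha\int_0^\infty(1-e^{-\lambda x})\lambda^{-1-\alpha}\,\dd\lambda$. Finally, \eqref{eq:prekopa} is the inequality $-\psi'(0)\le\psi(0)-\psi(1)$ for the concave function $\psi$ in (3).
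\end{proof}

We will reach the signed measure $D[X]$ through positive measures. Suppose that $t\ge1$ and $\var X\le C_0t$. For $|\lambda|\le1$ put
\[\eta_\lambda:=1-\frac{\lambda}{\gamma\sqrt t},\qquad\mu^\lambda:=\sqrt t\,M[\eta_\lambda X].\]
With $z=(\gamma\var X-X)/\sqrt t$, we have $\mu^\lambda=e^{\lambda z-\lambda^2\var X/2t}\mu^0$ and $D[X]=z\mu^0$. Hence, by Taylor's formula, for $0<\lambda\le1/2$,
\begin{equation}\label{eq:taylor}
\mu^0+|D[X]|\le C(\mu^1+\mu^{-1}),\qquad\big|\mu^\lambda-\mu^0-\lambda D[X]\big|\le C\lambda^2(\mu^1+\mu^{-1}),
\end{equation}
as inequalities between measures, with $C$ depending only on $C_0$.

\subsection{Previous work on $\star$-scale invariant fields}\label{sec:star}

Fix a radial, non-negative, positive definite $\kappa\in C_c^\infty(\R^d)$, supported in $B(0,1/4)$ and with $\kappa(0)=1$. Let $(Y_t(x))$ be the continuous centred Gaussian field with
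\[\cov(Y_t(x),Y_{t'}(y))=\int_0^{t\wedge t'}\kappa(e^r(x-y))\,\dd r=\ell(x,y)\wedge t\wedge t'+O(1).\]

\begin{theorem}[\cite{DRSV1,DRSV2}; see also \cite{Lac1}]\label{thm:star}
There is a random Radon measure $D_\infty$ such that, as $t\to\infty$, $D[Y_t]\to D_\infty$ vaguely almost surely, and $\sqrt{\pi t/2}\,M[Y_t]\to D_\infty$ vaguely in probability.
\end{theorem}

The same covariance defines a field on the torus $\T=(\R/\mathbb Z)^d$, where $x-y$ now denotes the shortest representative. On balls of radius $1/4$ it has the same law as the field on $\R^d$. So Theorem \ref{thm:star} also holds on $\T$.

\subsection{Brownian motion and Bessel processes}

Let $B$ be a standard Brownian motion. Under $\mathbf Q_b$, let $Z$ be a 3d Bessel process started from $b>0$. Recall that the law of $Z$ on $[0,t]$ is that of $b-B$, weighted by $b^{-1}(b-B_t)\I\{\sup_{[0,t]}B<b\}$. The estimates below are versions of classical results \cite{DE,Uch}. We prove them because we need uniformity in $\omega$. The proof of (1) follows the method of \cite{AK}.

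\begin{lemma}\label{lem:bm}
Let $\omega\in\Omega_A$, $t\ge1$ and $a\ge0$. Then
\begin{enumerate}[\upshape(1)]
\item $\P(B_s\le1+A-\omega(s)\ \forall s\le t)\ge c/\sqrt t$;
\item $\P(B_s\le a+\omega(s)\ \forall s\le t)\le C(1+a)^2/\sqrt t$.
\end{enumerate}
If instead $\psi$ is non-decreasing, fails the test and satisfies $0\le\psi(s)\le\sqrt s$, then for fixed $b,\beta>0$,
\begin{enumerate}[\upshape(1)]\setcounter{enumi}{2}
\item $\P(B_s\le b+\beta s/\sqrt t-\psi(s)\ \forall s\le t)=o(1/\sqrt t)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cE=\{\sup_{[0,t]}B\le1\}$, so that $\P(\cE)\ge c/\sqrt t$. We claim that
\begin{equation}\label{eq:repulsion}
\E[-B_s\mid\cE]\le C\sqrt s\qquad(1\le s\le t).
\end{equation}
Let $V_s=(1-B_s)\I\{\sup_{[0,s]}B\le1\}$. Then $\E V_s=1$, which gives the claim for $s\ge t/2$. For $s\le t/2$, the conditional probability of $\cE$ given $B|_{[0,s]}$ is at most $CV_s/\sqrt t$. Since $\E V_s^2=\mathbf Q_1[Z_s]\le\sqrt{1+3s}$, the claim follows in this case too.

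Let $\phi(s)=s\,\omega(1)$ on $[0,1]$ and $\phi=\omega$ on $[1,\infty)$. This function is concave, and $\phi\ge\omega-A$. Also $\phi'\le A$ on $[0,1]$ and $\phi'(s)\le\omega(s)/s$ for $s\ge1$, so that $\int_0^\infty\phi'^2$ and $\int_0^\infty\phi'(s)s^{-1/2}\,\dd s$ are at most $C$. By the Cameron--Martin theorem and Jensen's inequality,
\[\P(B+\phi\le1\text{ on }[0,t])\ge\P(\cE)\exp\Big(\E\Big[\int_0^t\phi'\,\dd B\;\Big|\;\cE\Big]-\frac12\int_0^t\phi'^2\Big).\]
We can write $\int_0^t\phi'\,\dd B=\int B_s\,\chi(\dd s)$, where $\chi$ is the positive measure on $[1,t]$ with $\chi((s,t])=\phi'(s)$ for almost every $s\in(0,t)$. By \eqref{eq:repulsion}, the conditional expectation is at least $-C\int\sqrt s\,\chi(\dd s)=-\frac C2\int_0^t\phi'(s)s^{-1/2}\,\dd s\ge-C$.

(2) The average of the barriers in (1) and (2) is the constant $(a+1+A)/2$. By log-concavity of Gaussian measures, the product of the two probabilities is at most $\P(\sup_{[0,t]}B\le(a+1+A)/2)^2\le C(1+a)^2/t$. Now use (1).

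(3) Remove the drift by the Cameron--Martin theorem and pass to $Z$. The probability is then at most
\[b\,\mathbf Q_b\big[Z_t^{-1}e^{\beta Z_t/\sqrt t}\,;\,Z_s\ge\psi(s)\ \forall s\le t\big].\]
By scaling, $\mathbf Q_b[Z_t^{-2}e^{2\beta Z_t/\sqrt t}]=O(1/t)$. So by Cauchy--Schwarz it suffices to show that $\mathbf Q_b(Z_s\ge\psi(s)\ \forall s)=0$.

Put $a_j=\psi(2^j)2^{-j/2}$, so that $\sum a_j=\infty$. On $\{Z_{2^j}\le2^{j/2}\}$, the conditional probability that $Z$ visits $[0,\psi(2^j)/2]$ during $[2^j,2^{j+1}]$ is at least $ca_j$. The events $\{Z_{2^j}\le2^{j/2}\}$ have probability bounded below for large $j$. Hence $\sum_ja_j\I\{Z_{2^j}\le2^{j/2}\}$ has infinite expectation on every event of probability close enough to $1$, and so it diverges with positive probability. By tail triviality it diverges almost surely. L\'evy's conditional Borel--Cantelli lemma finishes the proof.
\end{proof}

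\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\subsection{A comparison cascade}\label{sec:cascade}

Let $Q$ be a cube, let $\tau_m:=m\log3$, and let $0=w_0\le w_1\le\dots\le w_n$. To each triadic subcube of $Q$ of generation $m\in\{1,\dots,n\}$ attach an independent Brownian motion, run during $[w_{m-1},w_m]$. For $y\in Q$, let $(B^y_s)_{s\le w_n}$ be the Brownian motion obtained by concatenating these along the subcubes containing $y$. If $k$ is the last generation at which $y$ and $z$ share a subcube, then
\[\cov(B^y_{w_m},B^z_{w_{m'}})=w_{k\wedge m\wedge m'}.\]
Set $W(F):=\int_QF(y)\exp(\gamma B^y_{w_n}-\frac{\gamma^2}2w_n)\,\dd y$. The following truncated first moment bound is of a type familiar from the branching random walk \cite{AS}.

\begin{lemma}\label{lem:cascade}
Let $F\ge0$ be bounded.
\begin{enumerate}[\upshape(1)]
\item For all $a,\lambda\ge0$,
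\[\E[1\wedge\lambda W(F)]\le e^{-\gamma a}+\lambda\|F\|_1\,\P\big(B_s\le a+\tfrac\gamma2(\tau_m-s)\ \ \forall\,1\le m\le n,\ s\in[w_{m-1},w_m]\big).\]
\item Suppose that $w_m\ge\tau_m-\omega(\tau_m)$ for all $m\le n$, where $\omega\in\Omega_A$. Then for $\alpha\in(0,1)$,
\[\E[W(F)^\alpha]\le C_\alpha\big(\|F\|_1/\sqrt{1+n}\big)^\alpha.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The process $|Q|^{-1}\int_Q\exp(\gamma B^y_s-\frac{\gamma^2}2s)\,\dd y$ is a positive martingale started from $1$. So it stays below $e^{\gamma a}$ with probability at least $1-e^{-\gamma a}$. For $s\in[w_{m-1},w_m]$ the integrand is constant on subcubes of relative volume $e^{-d\tau_m}$. On this event we therefore have $B_s^y\le a+\frac\gamma2(s+\tau_m)$ for all $y$ and all such $m,s$. Insert the indicator of this constraint in the integral defining $W(F)$ and take the expectation. The exponential weight adds a drift $\gamma$ to $B^y$, which gives (1).

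(2) Let $s\in[w_{m-1},w_m]$. Then $\tau_m-s\le\log3+\omega(\tau_{m-1})$, and $\tau_{m-1}\le2s+C$ by \eqref{eq:omega}. So the barrier in (1) is at most $a+C+\gamma\omega(s)$. Also $w_n\ge\tau_n/2-C$. By Lemma \ref{lem:bm}(2), the probability in (1) is at most $C(1+a)^2/\sqrt{1+n}$. Let $\xi=\sqrt{1+n}\,W(F)/\|F\|_1$. For $x\ge1$, the choice $a=\gamma^{-1}\log x$ gives $\P(\xi>x)\le\E[1\wedge\xi/x]\le Cx^{-1}(1+\log x)^2$, and (2) follows.
\end{proof}

\subsection{Uniform estimates}\label{sec:uniform}

We work on the torus. To compare two approximations with each other, we use two copies of it. Let $S=\T\times\{1,2\}$, with Lebesgue measure on each copy, and let $t_1,t_2\ge1$. For $p=(x,i)$ and $q=(y,j)$ in $S$, write
\[t_p:=t_i,\qquad\ell(p,q):=\ell(x,y)\wedge t_i\wedge t_j .\]
An \emph{$A$-field at depths $(t_1,t_2)$} is a measurable centred Gaussian field $X=(X_1,X_2)$ on $S$ whose covariance satisfies
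\begin{equation}\label{eq:Afield}
K\ge0\quad\text{and}\quad|K(p,q)-\ell(p,q)|\le\omega(\ell(p,q))\quad\text{for all }p,q\in S,
\end{equation}
for some $\omega\in\Omega_A$. We associate with it the measure $\mu(\dd p):=\sqrt{t_p}\,M[X](\dd p)$, whose restrictions to the two copies are denoted by $\mu_1,\mu_2$. A single field $X$ on $\T$ is treated as the pair $(X,X)$, with weights shared equally between the copies. No constant below depends on $t_1$ or $t_2$.

With $\omega_*(r):=2\log(1+r)$, which passes the test, integration in polar coordinates gives
\begin{equation}\label{eq:polar}
\int_Se^{d\,\ell(p,q)-\omega_*(\ell(p,q))}\,\dd q\le C\qquad(p\in S).
\end{equation}

\begin{proposition}\label{prop:lower}
Let $X$ be an $A$-field, and let $F\ge0$ be bounded on $S$.
\begin{enumerate}[\upshape(1)]
\item $\E[\mu(F)^\alpha]\le C_\alpha\|F\|_1^\alpha$ for $\alpha\in(0,1)$.
\item If $p\in S$ and $\int_SF(q)\,e^{-d\,\ell(p,q)-\omega(\ell(p,q))}\,\dd q\le A$ for some $\omega\in\Omega_A$, then $\E e^{-\mu(F)}\ge c/\sqrt{t_p}$.
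\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the same $\omega$ appears in (2) and in \eqref{eq:Afield}. Let $\bar\omega=\omega+\log d$ and $v(r)=(r-\bar\omega(r))_+$. The function $v$ is convex and vanishes at $0$, so it is non-decreasing and superadditive. Put $v_m=v(\tau_m)$ and $n_j=\lfloor t_j/\log3\rfloor$.

Let $p=(x,i)$, chosen arbitrarily in case (1). Identify $\T$ with the unit cube $Q$ centred at $x$, and build the cascade on $Q$ with times $(v_m)$. Set $X^-(y,j):=B^y_{v_{n_j}}$. Two points in the same subcube of generation $k$ satisfy $\ell\ge\tau_k-\log d$. Since $K\ge(\ell-\omega(\ell))_+$, and the right-hand side is non-decreasing in $\ell$, the covariance of $X^-$ is at most $K$. By Lemma \ref{lem:gauss}(2), it suffices to prove both claims for $\mu^-(\dd q):=\sqrt{t_q}\,M[X^-](\dd q)$. Claim (1) is then Lemma \ref{lem:cascade}(2).

For (2), let $Q_k$ be the subcube of generation $k$ containing $x$. It is centred at $x$. For $j=1,2$ let $m_j=n_i\wedge n_j$, and partition the $j$th copy of $\T$ into the sets
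\[\Lambda_{k,j}=Q_k\setminus Q_{k+1}\quad(0\le k<m_j),\qquad\Lambda_{m_j,j}=Q_{m_j}.\]
On $\Lambda_{k,j}$ we have $\ell(p,\cdot)\le\tau_k+2$, so the hypothesis gives $\int_{\Lambda_{k,j}}F\le Ce^{d\tau_k+\omega(\tau_k)}$. Writing $B=(B^x_s)_{s\le v_{n_i}}$, we have
\[\mu^-(F)=\sum_{j=1}^2\sum_{k=0}^{m_j}\sqrt{t_j}\;e^{\gamma B_{v_k}-d\,v_k}\,W_{k,j}.\]
Here $W_{k,j}$ is the mass of $F\I_{\Lambda_{k,j}}$ under the cascade on $Q_k$ with times $(v_{k+m}-v_k)_{m\le n_j-k}$. It uses none of the Brownian motions attached to $Q_1,\dots,Q_{n_i}$, so it is independent of $B$.

Since $v_{k+m}-v_k\ge v_m\ge\tau_m-\bar\omega(\tau_m)$, Lemma \ref{lem:cascade}(2) applies to $W_{k,j}$. Using also $t_j\le C(1+k)(1+n_j-k)$ and $\tau_k-v_k\le\bar\omega(\tau_k)$, we obtain
\begin{equation}\label{eq:spine}
\E\big[\mu^-(F)^{1/2}\mid B\big]\le C\sum_{k=0}^{n_i}\Big(\sqrt{1+k}\;e^{\gamma B_{v_k}+(d+1)\bar\omega(\tau_k)}\Big)^{1/2}.
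\end{equation}
Now $\tau_k\le2v_k+C$, so $\bar\omega(\tau_k)\le2\bar\omega(v_k)+C$ and $1+k\le C(1+v_k)$. By Lemma \ref{lem:bm}(1), for a suitable $C$ the event
\[\big\{\gamma B_s\le C-2(d+1)\bar\omega(s)-5\log(1+s)\ \ \forall s\le v_{n_i}\big\}\]
has probability at least $c/\sqrt{t_i}$. On this event, the $k$th term in \eqref{eq:spine} is at most $C(1+k)^{-9/4}$. So by Markov's inequality, $\mu^-(F)\le C$ with conditional probability at least $1/2$. This proves (2).
\end{proof}

Now fix $f:S\to[1/A,A]$, and define the one- and two-point functions by
\[\E\big[\mu(\dd p)e^{-\mu(f)}\big]=u(p)\,\dd p,\qquad\E\big[\mu(\dd p)\mu(\dd q)e^{-\mu(f)}\big]=G(p,q)\,\dd p\,\dd q.\]
By Lemma \ref{lem:gauss}(1), with $F_p:=fe^{\gamma^2K(p,\cdot)}$ and for bounded $\varphi$,
\begin{equation}\label{eq:rooted}
u(p)=\sqrt{t_p}\;\E e^{-\mu(F_p)},\qquad\int_S\varphi(q)f(q)G(p,q)\,\dd q=\sqrt{t_p}\;\E\big[\mu(F_p\varphi)e^{-\mu(F_p)}\big].
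\end{equation}
Log-concavity enters twice in the next proof. It first turns the lower bound of Proposition \ref{prop:lower} into an upper bound on $u$, and then into a bound on $G$.

\begin{proposition}\label{prop:twopoint}
Let $X$ be an $A$-field and let $p\in S$.
\begin{enumerate}[\upshape(1)]
\item $c\le u(p)\le C$.
\item If $\varphi\ge0$ is bounded and $\int_Se^{\varphi(q)+d\,\ell(p,q)-\omega(\ell(p,q))}\,\dd q\le A$ for some $\omega\in\Omega_A$, then
\[\int_S\varphi(q)\,G(p,q)\,\dd q\le C.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega_K$ be the function in \eqref{eq:Afield}. Since $\gamma^2=2d$, we have $F_p\le Ae^{2d\,\ell+2d\,\omega_K(\ell)}$, where $\ell=\ell(p,\cdot)$. By \eqref{eq:polar}, Proposition \ref{prop:lower}(2) applies to $F_p$ with the function $2d\,\omega_K+\omega_*$. This gives $u(p)\ge c$.

For the upper bound, write $p=(x,i)$ and $t=t_i$. Discarding the other copy of $\T$ only increases $u(p)$. Let $X^+$ be the stationary field on $\T$ with covariance
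\[K^+(y,z)=C_1+\int_0^t\kappa(e^r(y-z))\,\big(\dd r+2\,\dd\omega_K(r)\big).\]
We have $0\le\kappa\le1$, and $\kappa\ge1/2$ near $0$. So for $C_1$ large enough, subadditivity of $\omega_K$ gives
\[\ell\wedge t+\omega_K(\ell\wedge t)\le K^+\le\ell\wedge t+2\omega_K(\ell\wedge t)+C.\]
In particular $K\le K^+$ on the $i$th copy. Let $\mu^+=\sqrt t\,M[X^+]$ and $\varphi_0=C_2+3\gamma^2\omega_K(\ell(x,\cdot)\wedge t)$, with $C_2$ large enough that $F_p\ge e^{\gamma^2K^+(x,\cdot)-\varphi_0}$ on this copy. Put
\[J(a):=\sqrt t\;\E\exp\big(-\mu^+(e^{\gamma^2K^+(x,\cdot)+a\varphi_0})\big).\]
By parts (2) and (3) of Lemma \ref{lem:gauss},
\[u(p)\le J(-1)\le J(0)^2/J(1).\]
By stationarity $J(0)$ does not depend on $x$. Integrating over $x$ gives $J(0)=\E[\mu^+(\T)e^{-\mu^+(\T)}]\le1$. On the other hand, $J(1)\ge c$ by Proposition \ref{prop:lower}(2) and \eqref{eq:polar}, as in the first paragraph. This proves (1).

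For (2), Proposition \ref{prop:lower}(2) applies to $F_pe^\varphi$ with the function $2d\,\omega_K+\omega$. Hence $\sqrt{t_p}\,\E e^{-\mu(F_pe^\varphi)}\ge c$. By \eqref{eq:rooted}, \eqref{eq:prekopa} and (1),
\[\int_S\varphi(q)f(q)G(p,q)\,\dd q\le u(p)\log\big(u(p)/c\big)\le C.\qedhere\]
\end{proof}

We can now show that the law of $\mu$ depends continuously on the covariance, uniformly in the depths.

\begin{proposition}\label{prop:cont}
For each $n$, let $X_n$ and $\tilde X_n$ be $A$-fields at the same depths, which may depend on $n$. Denote their covariances by $K_n,\tilde K_n$ and their measures by $\mu_n,\tilde\mu_n$. Suppose that $\Delta_n:=|K_n-\tilde K_n|$ tends to $0$ in $L^1(S^2)$, and that $\Delta_n(p,q)\le\omega_0(\ell(p,q))$ for a fixed $\omega_0\in\Omega_A$.
\begin{enumerate}[\upshape(1)]
\item If $f_n,\tilde f_n:S\to[1/A,A]$ and $\|f_n-\tilde f_n\|_1\to0$, then $\E e^{-\mu_n(f_n)}-\E e^{-\tilde\mu_n(\tilde f_n)}\to0$.
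\item If $f>0$ is continuous on $\T$, and $\Psi$ is bounded and continuous on $\R^2$, then
\[\E\Psi(\mu_{n,1}(f),\mu_{n,2}(f))-\E\Psi(\tilde\mu_{n,1}(f),\tilde\mu_{n,2}(f))\to0.\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Differentiate along the segment from $f_n$ to $\tilde f_n$. By Proposition \ref{prop:twopoint}(1), replacing one weight by the other costs at most $C\|f_n-\tilde f_n\|_1$. So we may take $\tilde f_n=f_n$. The fields interpolating between $X_n$ and $\tilde X_n$ are $A$-fields, since $\Omega_A$ is convex. By Lemma \ref{lem:gauss}(2), it is therefore enough to prove that $\iint\Delta_nG\to0$, uniformly over the two-point functions $G$ of $A$-fields at these depths.

Fix $N\ge1$. Since $\omega_0(r)/r\to0$, dominated convergence provides $r_0$ such that
\[\omega_1(r):=N\min\big(\omega_0(r),\,r\,\omega_0(r_0)/r_0\big)\]
belongs to $\Omega_1$. Note that $\omega_1=N\omega_0$ on $[r_0,\infty)$. Call $p$ \emph{good} if
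\[\int_{\{\ell(p,q)\le r_0\}}e^{d\,\ell(p,q)}\big(e^{N\Delta_n(p,q)}-1\big)\,\dd q\le1.\]
On this domain $\Delta_n\le\omega_0(r_0)$. So the integral is at most $\int\Delta_n(p,q)\,\dd q$ times a constant that does not depend on $n$. Hence the measure of the set of bad points tends to $0$.

For good $p$, by \eqref{eq:polar}, the function $\varphi=N\Delta_n(p,\cdot)$ satisfies the hypothesis of Proposition \ref{prop:twopoint}(2) with $\omega=\omega_1+\omega_*$, and with a value of $A$ that does not depend on $N$. Thus $\int\Delta_n(p,q)G(p,q)\,\dd q\le C/N$. For any $p$ we can take $\varphi=\Delta_n(p,\cdot)$ and $\omega=\omega_0+\omega_*$, which bounds the same integral by $C$. It follows that $\limsup_n\sup_G\iint\Delta_nG\le C/N$, and $N$ is arbitrary.

(2) Both sequences of random vectors are tight, by Proposition \ref{prop:lower}(1). Apply (1) with the weight $a_if$ on the $i$th copy, for $a_1,a_2>0$. This shows that their limits along any common subsequence have the same Laplace transform, and hence the same law.
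\end{proof}

\subsection{Convergence}\label{sec:conv}

By Lemma \ref{lem:moll}, it is enough to prove that for every sequence satisfying (A1)--(A3), the two normalisations converge to a common limit with no atoms that is positive in the stated sense. Indeed, interlacing two such sequences gives a third, so the limit does not depend on the sequence. Taking a smooth mollifier then shows that it is measurable with respect to $h$.

\medbreak
\textbf{Step 1}: \emph{We may assume that $U=\T$, that $K,K_n\ge0$, and that \emph{(H)} and \emph{(A1)} hold on all of $\T$ with one $\omega\in\Omega_A$.}

The statement is local. So consider a ball $\mathcal B$ of radius less than $1/8$ such that the closed concentric ball $2\mathcal B$ of twice the radius lies in $U$, and regard $2\mathcal B$ as a subset of $\T$. Let $\phi:\T\to[0,\pi/2]$ be smooth, equal to $0$ on $\mathcal B$ and to $\pi/2$ outside $2\mathcal B$. Let $Y'$ be a copy of $Y$ on $\T$ and $\cN$ a standard normal variable, independent of each other and of everything else. Set
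\[\hat h_n:=(\cos\phi)\,h_n+(\sin\phi)\,Y'_{t_n}+b\,\cN,\]
and define $\hat h$ likewise from $h$ and $\lim_{t\to\infty}Y'_t$. The covariance of $\hat h_n$ is
\[\cos(\phi(x)-\phi(y))\,(\ell\wedge t_n)+b^2+O\big(1+\omega(\ell\wedge t_n)\big),\]
where the error does not depend on $b$. The function $(1-\cos(\phi(x)-\phi(y)))\,\ell(x,y)$ is bounded. So $\hat h$ and $\hat h_n$ satisfy (H) and (A1)--(A3) on $\T$. By \eqref{eq:omega}, their covariances are non-negative if $b$ is large. On $\mathcal B$, with $\zeta=e^{-\gamma b\cN+\gamma^2b^2/2}$,
\[M[h_n]=\zeta\,M[\hat h_n],\qquad D[h_n]=\zeta\big(D[\hat h_n]-(\gamma b^2-b\,\cN)M[\hat h_n]\big).\]
Hence all the conclusions for $\hat h_n$ imply those for $h_n$ on $\mathcal B$. For the convergence in $L^\alpha$, use H\"older's inequality.

\medbreak
\textbf{Step 2}: \emph{We construct reference fields for which convergence is already known.}

Let $h^s$, for $s\ge1$, be the convolution of $h$ at scale $e^{-s}$ with a fixed smooth probability density supported in $B(0,1/4)$. Take $Y$ on $\T$ independent of $h$, and set
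\[R^s_t:=h^s+Y_t-Y_s\qquad(t\ge s).\]
Convolving $\ell$ with this density at scales $e^{-s}$ and $e^{-s'}$ in its two variables gives $\ell\wedge s\wedge s'+O(1)$. So, by Jensen's inequality as in Lemma \ref{lem:moll}, we can enlarge $\omega$ and $A$ so that \eqref{eq:Afield} holds, with this one $\omega$, for all the pairs $(h^t,h^{t'})$ and $(R^s_t,R^s_{t'})$ at depths $(t,t')$. All their covariances and cross-covariances converge to $K$ in $L^1(\T^2)$ as $s\to\infty$, uniformly in $t,t'\ge s$.

For fixed $s$, the functions $H=h^s-Y_s$ and $k=\var h^s-s$ are continuous, and
\[M[R_t^s]=e^{\gamma H-\gamma^2k/2}M[Y_t],\qquad D[R^s_t]=e^{\gamma H-\gamma^2k/2}\big(D[Y_t]+(\gamma k-H)M[Y_t]\big).\]
So by Theorem \ref{thm:star}, for fixed $s$ and continuous $f$,
\begin{equation}\label{eq:ref}
D[R^s_t](f)\text{ and }\sqrt{\pi t/2}\,M[R^s_t](f)\text{ have the same limit in probability as }t\to\infty.
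\end{equation}
In Steps 3 to 5, $f$ is a strictly positive continuous function on $\T$.

\medbreak
\textbf{Step 3}: \emph{The measures $\sqrt t\,M[h^t]$ converge weakly in probability.}

Let $r_n,r_n'\to\infty$. By \eqref{eq:ref}, if $s_n\to\infty$ slowly enough then
\[\sqrt{r_n}\,M[R^{s_n}_{r_n}](f)-\sqrt{r'_n}\,M[R^{s_n}_{r'_n}](f)\to0\quad\text{in probability}.\]
Apply Proposition \ref{prop:cont}(2) to the pairs $(h^{r_n},h^{r'_n})$ and $(R^{s_n}_{r_n},R^{s_n}_{r_n'})$, with $\Psi(a,a')=1\wedge|a-a'|$. It shows that $\sqrt t\,M[h^t](f)$ is Cauchy in probability. By linearity the same holds for every continuous test function. Passing to a subsequence along which a countable dense family of these converges almost surely, we see that the limits are the integrals against a finite random measure $\nu$. This measure is a function of $h$. We set $\mu':=\sqrt{\pi/2}\,\nu$.

\medbreak
\textbf{Step 4}: \emph{For any sequence satisfying \emph{(A1)--(A3)}, the measures $\mu_n:=\sqrt{t_n}M[h_n]$ converge to $\nu$.}

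Let $\rho$ be smooth, and put $\xi_n=\int\rho\,h_n$ and $\xi=(h,\rho)$. The functions $K_n\rho:=\int K_n(\cdot,y)\rho(y)\,\dd y$ are uniformly bounded and converge in $L^1$ to $K\rho$. By Lemma \ref{lem:gauss}(1),
\[\E\big[e^{\xi_n-\var\xi_n/2}\,e^{-\mu_n(f)}\big]=\E\exp\big(-\mu_n(fe^{\gamma K_n\rho})\big).\]
The same statements hold with $h^{t_n}$ in place of $h_n$. By Proposition \ref{prop:cont}(1), the difference between the two right-hand sides tends to $0$. In both cases $e^{\xi_n-\var\xi_n/2}\to e^{\xi-\var\xi/2}$ in $L^2$. So Step 3 gives
\[\E\big[\Xi\,e^{-\mu_n(f)}\big]\to\E\big[\Xi\,e^{-\nu(f)}\big]\]
for $\Xi=e^{(h,\rho)}$. These variables span a dense subspace of $L^2(\sigma(h))$, so we may take $\Xi=e^{-\nu(f)}$. We may also take $\Xi=1$ and replace $f$ by $2f$. Together these give $\E[(e^{-\mu_n(f)}-e^{-\nu(f)})^2]\to0$. Thus $\mu_n(f)\to\nu(f)$ in probability.

\medbreak
\textbf{Step 5}: \emph{We show that $D[h_n](f)-\sqrt{\pi/2}\,\mu_n(f)\to0$ in probability.}

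By \eqref{eq:ref} we can choose $s_n\to\infty$ so slowly that this statement holds for $\tilde h_n:=R^{s_n}_{t_n}$ in place of $h_n$. Define $\mu_n^\lambda$ and $\tilde\mu_n^\lambda$ from $h_n$ and $\tilde h_n$ as in \eqref{eq:taylor}, with $t=t_n$.

The pairs $(\eta_\lambda h_n,h_n)$ and $(\eta_\lambda\tilde h_n,\tilde h_n)$ satisfy \eqref{eq:Afield} at depths $(t_n,t_n)$ with the function
\[r\mapsto4\omega(r)+3(r\wedge t_n)/\sqrt{t_n}.\]
This function depends on $n$, but its norm is at most $4A+12$. So all these pairs are $A'$-fields for a single $A'$. In particular, by Proposition \ref{prop:lower}(1), the variables $\mu_n^{\pm1}(f)$ and $\tilde\mu_n^{\pm1}(f)$ have bounded moments of order $1/2$.

Fix $\lambda\in(0,1/2]$. The covariances of the two pairs differ by at most $2\omega(\ell\wedge t_n)$, and the difference tends to $0$ in $L^1$. So Proposition \ref{prop:cont}(2) applies, with
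\[\Psi(a,a')=1\wedge\big|\lambda^{-1}(a-a')-\sqrt{\pi/2}\,a'\big|.\]
By \eqref{eq:taylor} and the moment bound,
\[\Big|\E\Psi\big(\mu_n^\lambda(f),\mu_n^0(f)\big)-\E\Big[1\wedge\big|D[h_n](f)-\sqrt{\pi/2}\,\mu_n(f)\big|\Big]\Big|\le C_f\sqrt\lambda,\]
and likewise for $\tilde h_n$. Therefore
\[\limsup_{n\to\infty}\E\Big[1\wedge\big|D[h_n](f)-\sqrt{\pi/2}\,\mu_n(f)\big|\Big]\le2C_f\sqrt\lambda .\]
Letting $\lambda\to0$ completes the step.

\medbreak
\textbf{Step 6}: \emph{We extend the convergence to Borel functions, and prove the properties of $\mu'$.}

By linearity, both normalisations converge for all continuous test functions. By Proposition \ref{prop:lower}(1) and \eqref{eq:taylor}, for bounded Borel $F\ge0$ and $\alpha\in(0,1)$,
\begin{equation}\label{eq:moments}
\E[\mu_n(F)^\alpha]+\E\big[\big(|D[h_n]|(F)\big)^\alpha\big]\le C_\alpha\|F\|_1^\alpha .
\end{equation}
The same bound holds for $\nu(F)$: for continuous $F$ by Fatou's lemma, then for lower semicontinuous $F$ by monotone convergence, and then for Borel $F$ by outer regularity. Approximating in $L^1$ by continuous functions now gives convergence in probability for all bounded Borel test functions. By \eqref{eq:moments} it also holds in $L^\alpha$.

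Let $E$ have positive Lebesgue measure. By Proposition \ref{prop:twopoint}(1), $\E[\mu_n(E)e^{-\mu_n(\T)}]\ge c|E|$. The variable inside the expectation is bounded, so $\P(\nu(E)>0)>0$. Hence $a\mapsto\log\E\exp(-e^a\nu(E))$ is strictly decreasing. It is also concave, being a limit of concave functions by Lemma \ref{lem:gauss}(3). So it tends to $-\infty$, which means that $\nu(E)>0$ almost surely.

Finally, apply Proposition \ref{prop:twopoint}(2) with $\varphi=\ell(p,\cdot)^{1/4}$ and $\omega(r)=r^{1/4}+\omega_*(r)$. For $L\le t_n$ it gives
\[\E\Big[e^{-\mu_n(\T)}\iint(\ell\wedge L)^{1/4}\,\dd\mu_n\,\dd\mu_n\Big]\le C.\]
Let $n\to\infty$ and then $L\to\infty$. We find that $\iint\ell^{1/4}\,\dd\nu\,\dd\nu<\infty$ almost surely, so $\nu$ has no atoms. This completes the proof of Theorems \ref{thm:main} and \ref{thm:general}. \qed

\section{Kernels that fail the test}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
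We may replace $\omega(r)$ by $\min(\omega(r),\sqrt r)$, which still fails the test. Indeed, either the two functions agree eventually, or there are arbitrarily large $r$ for which $[r,2r]$ contributes at least a fixed constant to the integral.

(1) Let $t=\log(1/\eps)$. By \eqref{eq:moll}, $\var h_\eps\le Ct$ on compact sets. Define $\mu^\lambda$ from $h_\eps$ as in \eqref{eq:taylor}. By \eqref{eq:taylor}, it suffices to show that $\mu^{\pm1}(Q)\to0$ in probability for all small enough cubes $Q$ in a compact neighbourhood of $\cC$.

Suppose that $K\ge\ell+\omega(\ell)-C_0$ on a slightly larger neighbourhood, with $C_0\ge0$, and let $Q$ have diameter at most $e^{-C_0}/2$. Put $n=\lfloor t/(2\log3)\rfloor$, so that $3^{-n}\ge\sqrt\eps$. Let $x,y$ share a subcube of $Q$ of generation $m\le n$. For small $\eps$, any point in the support of $\theta_{\eps,x}$ is within distance $e^{-C_0}3^{-m}$ of any point in the support of $\theta_{\eps,y}$. Hence
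\[\cov(h_\eps(x),h_\eps(y))\ge\tau_m+\omega(\tau_m).\]
So the covariances of $\eta_{\pm1}h_\eps$ dominate that of the cascade on $Q$ with times
\[w_m:=\eta_1^2\big(\tau_m+\omega(\tau_m)\big),\qquad m\le n.\]

For large $t$ we have $\eta_1^2\ge1/2$, $\,1-\eta_1^2\le2/\sqrt t$ and $w_n\ge t/5$. If $s\in[w_{m-1},w_m]$, then $s/2-2\le\tau_{m-1}\le2s$, and
\[\tau_m-s\le\log3+(1-\eta_1^2)\tau_{m-1}-\tfrac12\omega(\tau_{m-1}).\]
The barrier in Lemma \ref{lem:cascade}(1) is therefore at most $a+C+Cs/\sqrt t-\psi(s)$, where $\psi(s)=\frac14\omega((s/2-2)_+)$ fails the test. By Lemma \ref{lem:gauss}(2), Lemma \ref{lem:cascade}(1) and Lemma \ref{lem:bm}(3), for each fixed $a$,
\[\E\big[1-e^{-\mu^{\pm1}(Q)}\big]\le\E\big[1\wedge\sqrt t\,W(1)\big]\le e^{-\gamma a}+o(1).\]
Letting $\eps\to0$ and then $a\to\infty$ proves (1).

(2) The kernel
\[K(x,y)=\int_0^\infty\kappa(e^r(x-y))\,\dd r+\sum_{k\ge1}\big(\omega(k)-\omega(k-1)\big)\kappa(e^k(x-y))\]
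is stationary, positive definite and continuous off the diagonal. Since $0\le\kappa\le1$, and $\kappa\ge1/2$ near $0$, it satisfies
\[\tfrac12\omega\big((\ell-C)_+\big)-C\le g\le\omega(\ell)+C.\]
The function $r\mapsto\frac12\omega((r-C)_+)$ fails the test, so (1) applies. The fields $h_\eps$ have measurable versions by the last part of the proof of Lemma \ref{lem:moll}, which uses (H) only through the bound $|g|\le C(1+\sqrt\ell)$.
\end{proof}

\begin{remark}
The sharpness of \emph{(H)} is shown here through positive $g$. When $g\le-\omega(\ell)$ and $\omega$ fails the test, we expect $\sqrt{\log(1/\eps)}M[h_\eps]$ to diverge, but we have not proved this. We also make no claim of almost sure convergence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} E. A\"id\'ekon and Z. Shi, The Seneta--Heyde scaling for the branching random walk, \emph{Ann. Probab.} 42 (2014).

\bibitem{AK} F. Aurzada and T. Kramm, First exit of Brownian motion from a one-sided moving boundary, in \emph{High Dimensional Probability VI}, Birkh\"auser, 2013.

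\bibitem{Ber} N. Berestycki, An elementary approach to Gaussian multiplicative chaos, \emph{Electron. Commun. Probab.} 22 (2017).

\bibitem{CCFG} Y. Cai, B. Chen, X. Fang and F. Guo, Fourier asymptotics of critical Gaussian multiplicative chaos on the circle, arXiv:2610.05985.

\bibitem{DRSV1} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, Critical Gaussian multiplicative chaos: convergence of the derivative martingale, \emph{Ann. Probab.} 42 (2014), 1769--1808.

\bibitem{DRSV2} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, Renormalization of critical Gaussian multiplicative chaos and KPZ relation, \emph{Comm. Math. Phys.} 330 (2014).

\bibitem{DE} A. Dvoretzky and P. Erd\H{o}s, Some problems on random walk in space, in \emph{Proc. Second Berkeley Symposium}, 1951.

\bibitem{HRV} Y. Huang, R. Rhodes and V. Vargas, Liouville quantum gravity on the unit disk, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).

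\bibitem{JS} J. Junnila and E. Saksman, Uniqueness of critical Gaussian chaos, \emph{Electron. J. Probab.} 22 (2017).

\bibitem{JSW} J. Junnila, E. Saksman and C. Webb, Decompositions of log-correlated fields with applications, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{Kah} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem{Lac1} H. Lacoin, Critical Gaussian multiplicative chaos revisited, arXiv:2209.06683.

\bibitem{Lac2} H. Lacoin, Critical Gaussian multiplicative chaos for singular measures, arXiv:2304.05781.

\bibitem{Pow} E. Powell, Critical Gaussian chaos: convergence and uniqueness in the derivative normalisation, \emph{Electron. J. Probab.} 23 (2018), no. 31.

\bibitem{PowRev} E. Powell, Critical Gaussian multiplicative chaos: a review, \emph{Markov Process. Related Fields} 27 (2021), 557--606.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973).

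\bibitem{RV} R. Robert and V. Vargas, Gaussian multiplicative chaos revisited, \emph{Ann. Probab.} 38 (2010).

\bibitem{Sha} A. Shamov, On Gaussian multiplicative chaos, \emph{J. Funct. Anal.} 270 (2016).

\bibitem{Uch} K. Uchiyama, Brownian first exit from and sojourn over one sided moving boundary and application, \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980).

\bibitem{Wong} M. D. Wong, Power variations of critical Gaussian multiplicative chaos and their spectral applications, arXiv:2609.35681.

\end{thebibliography}

\end{document}
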